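\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sB}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Smale's 13th Problem for Liouvillian Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

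\begin{abstract}
We prove that a real plane polynomial vector field of degree $n$ with a Liouvillian first integral has at most $Cn^9$ limit cycles, where $C$ is an absolute constant. Nothing is assumed about the singular points, the degrees of the invariant curves or the complexity of the first integral.
\end{abstract}

\maketitle

\section{Introduction}

In 1900 Hilbert asked, in the second part of his 16th problem, how many limit cycles a system
\[
\dot x=P(x,y),\qquad \dot y=Q(x,y)
\]
can have if $P$ and $Q$ are real polynomials of degree at most $n$. A {\sl limit cycle} is an isolated periodic orbit. In his 13th problem Smale \cite{Smale} asked for a bound that is polynomial in $n$. The recent preprint \cite{OpenAI} shows that there is some finite bound depending only on $n$.

Here we consider Smale's question for systems that can be integrated by quadratures, that is, systems with a {\sl Liouvillian first integral}. This class contains all systems with a Darboux first integral or a Darboux integrating factor.

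For such systems the limit cycles are closely tied to the invariant algebraic curves that occur in an integrating factor, compare \cite{GLV}. If the degrees of these curves are known, then Khovanskii's theory \cite{Khovanskii} gives bounds in terms of them. The difficulty is that these degrees are not bounded in terms of $n$, not even for $n=2$ (see \cite{CL} and Example \ref{ePade}). Earlier estimates therefore restrict the curves. Llibre, Ram\'irez and Sadovskaia \cite{LRS} bound the number of algebraic limit cycles when the invariant curves are generic, and Zhang \cite{Zhang} does so when they are nodal or non-dicritical. Without such assumptions at most $n(n+1)/2-1$ irreducible invariant curves contain limit cycles \cite{Cofactor}, but this leaves open how many limit cycles lie on each curve. We prove an estimate without restrictions:

\begin{thm}\label{tMain}
There is an absolute constant $C$ such that every real plane polynomial vector field of degree at most $n$ with a Liouvillian first integral has at most $Cn^9$ limit cycles. At most $200n^4$ of them are not algebraic.
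\end{thm}

We do not expect these exponents to be optimal. Example \ref{eLower} shows that the exponent $9$ cannot be replaced by a number smaller than $2$.

The main step is to show that, when the relevant invariant curves have very large degree, the system is the pull-back of a linear differential equation whose independent variable is a rational function of degree $O(n)$. For systems with a rational first integral, a related structure theorem in large degree was obtained by Huang, Liu and Zhang \cite{HLZ}, with a threshold that depends on the eigenvalues at the singular points. We need a threshold that is polynomial in $n$ alone.

In Section \ref{sPencil} we prove a statement about rational surfaces. It turns a holomorphic function near a negative definite curve into a global pencil, provided a certain intersection number is large. This can be seen as a quantitative relative of the fibration criteria of Ueda theory \cite{Neeman}.

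In Section \ref{sAlg} we apply it to systems with an algebraic integrating factor. The bounds come from cofactors, which have degree less than $n$ however large the invariant curves are. At the end we obtain an identity for cofactors from local vanishing conditions and a degree count. For arguments of this kind with conditions at singular points see \cite{Bothmer}. Our conditions are imposed along a curve.

Section \ref{sTrans} treats the remaining systems by means of the structure theorem of Cousin and Pereira \cite{CP}. In Section \ref{sCount} we count the limit cycles.

\section{Preliminaries}\label{sPrelim}

We write $X=P\partial_x+Q\partial_y$ and $\omega_0=P\,dy-Q\,dx$. A limit cycle remains one if we divide $X$ by a common factor of $P$ and $Q$. So we assume that $P$ and $Q$ are coprime. Then $X$ has at most $n^2$ singular points.

A nonzero, possibly multivalued function $R$ with $d(R\omega_0)=0$ is an {\sl integrating factor}. We use Liouvillian integrability only through the following criterion.

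\begin{thm}[Singer \cite{Singer}]\label{tSinger}
$X$ has a Liouvillian first integral if and only if there is a closed rational $1$-form $\eta$ with $d\omega_0=\eta\wedge\omega_0$.
\end{thm}

In this case $\exp(-\int\eta)$ is an integrating factor. Averaging with the complex conjugate, we can choose $\eta$ real.

\begin{lem}\label{lLoop}
Let $\gamma$ be a periodic orbit. Suppose that some loop homotopic to $\gamma$ in its complex leaf has a neighborhood in $\CC^2$ with a nonconstant meromorphic first integral. Then $\gamma$ is not a limit cycle.
\end{lem}

\begin{proof}
The holonomy of the loop preserves a nonconstant meromorphic germ in one variable, so it has finite order. It is conjugate to the return map of $\gamma$, and an increasing real germ of finite order is the identity.
\end{proof}

In particular a system with a rational first integral has no limit cycles. From now on we assume that {\sl $X$ has a Liouvillian first integral but no rational one}. Then every algebraic first integral is constant, since the coefficients of its minimal polynomial are first integrals. By the theorem of Darboux and Jouanolou \cite{Jouanolou} there are only finitely many invariant algebraic curves.

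Let $\sF$ be the foliation of $\PP^2$ defined by $X$, and let $d\le n$ be its degree. We refer to \cite{Brunella} for foliations on surfaces. In local computations $X$ denotes any local generator of $\sF$, and $\eta$ is changed accordingly by a logarithmic differential.

A {\sl model} is a surface $S$ obtained from $\PP^2$ by blowing up points. We denote by $H$ the pull-back of a line. The normal bundle $\sN$ of $\sF$ on $S$ is $(d+2)H$ minus an effective divisor. Therefore
\begin{equation}\label{eqNormal}
\sN\cdot B\le (n+2)\,H\cdot B\qquad\text{for every nef class $B$ on $S$.}
\end{equation}
The divisor of a rational $1$-form defining $\sF$ has class $-\sN$.

\begin{lem}\label{lPoles}
On every model the polar curves of $\eta$ are invariant.
\end{lem}

\begin{proof}
At a general point of a curve that is not invariant, choose coordinates in which the curve is $s=0$ and $X=\partial_s$. Write $\eta=f\,ds+g\,dr$. Then $f=\eta(X)$ is the divergence of $X$, so it is holomorphic. Since $\partial_sg=\partial_rf$, the function $g$ has no pole along $s=0$.
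\end{proof}

A periodic orbit is {\sl algebraic} if it lies on an algebraic curve, which can then be taken irreducible and invariant. A periodic orbit that meets an invariant curve is contained in it.

\begin{lem}\label{lOvals}
An invariant curve of degree $e$ contains at most $ne$ periodic orbits.
\end{lem}

\begin{proof}
Every periodic orbit contains a point with $P=0$, and $P$ does not vanish identically on it. Now apply B\'ezout's Theorem to each component that contains a periodic orbit.
\end{proof}

Let $t=t_0/t_1$ be a rational function, where $t_0,t_1$ are coprime forms of degree $M=\deg t\ge 1$. Its {\sl fibers} are the members of the pencil spanned by $t_0$ and $t_1$. A curve is {\sl vertical} if $t$ is constant on it, and {\sl horizontal} otherwise. We have $X(t)=T/t_1^2$ for a nonzero form $T$ of degree $2M+d-1$. If $\Gamma$ is a component of multiplicity $e$ of a fiber, then
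\begin{equation}\label{eqT}
\ord_\Gamma T\ge e\ \text{ if $\Gamma$ is invariant,}\qquad \ord_\Gamma T=e-1\ \text{ otherwise.}
\end{equation}

\begin{defn}
A value of $t$ is {\sl special} if every component of its fiber is invariant or multiple.
\end{defn}

By \eqref{eqT} a special fiber contributes at least $M/2$ to $\deg T$. So there are at most $4+2n/M$ special values.

We call $t$ {\sl primitive} if $\CC(t)$ is algebraically closed in $\CC(x,y)$. By L\"uroth's Theorem every nonconstant rational function is a rational function of a primitive one, whose degree is not larger. If $\CC(t)$ is stable under complex conjugation, then L\"uroth's Theorem for the subfield $\CC(t)\cap\RR(x,y)$ of $\RR(x,y)$ shows that $t$ becomes real after a M\"obius transformation.

\begin{defn}\label{dAdapted}
A real primitive function $t$ of degree $M$ is {\sl adapted} to $X$ if the following two conditions hold.
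\begin{enumerate}
\item[(a)] There is a radical $\Theta$ of an element of $\CC(t)$ such that $\CC(x,y,\Theta)$ is ramified only over invariant curves and $\sF$ is defined by
\[
dw-(aw+b)\,dt,
\]
where $a,b\in\CC(t,\Theta)$ and $w\in\CC(x,y,\Theta)$ is transcendental over $\CC(t)$.
\item[(b)] The union of the horizontal invariant curves that contain limit cycles meets a general fiber in at most $(n+2)M$ points outside the base points.
\end{enumerate}
\end{defn}

\begin{example}\label{ePade}
Let $\lambda$ be real and irrational, and let $p$ be the Taylor polynomial of degree $m-1$ of $(1+x)^{-\lambda}$. Then $(1+x)p'+\lambda p=cx^{m-1}$ for a constant $c$. The function $(p+x^my)(1+x)^\lambda$ is a first integral of the quadratic form
\[
x(1+x)\,dy+\bigl((m+(m+\lambda)x)y+c\bigr)\,dx .
\]
Its logarithmic differential has a pole along an irreducible curve of degree $m+1$. This is compensated by a zero of order $m-1$ along the line $x=0$, which is a fiber of the adapted function $t=x$.
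\end{example}

\section{Negative Definite Curves and Pencils}\label{sPencil}

This section does not involve the foliation. Let $S$ be a model and let $Z=\bigcup Z_i\subset S$ be a curve with negative definite intersection matrix. Put $e_i=H\cdot Z_i$. We call $Z_i$ a {\sl plane component} if $e_i>0$.

\begin{defn}
Let $H_Z=H+\sum g_iZ_i$ be the $\QQ$-divisor with $H_Z\cdot Z_i=0$ for all $i$. The {\sl volume} of $Z$ is
\[
V=H_Z^2=H\cdot H_Z=1+\sum g_ie_i .
\]
\end{defn}

Since $Z$ is negative definite, all $g_i$ are nonnegative and $H_Z$ is nef.

Let $U$ be a holomorphic function near $Z$ which vanishes along each $Z_i$ to a finite order $k_i\ge1$. Fix an integer $z\ge1$ with
\[
\sum k_ie_i\le z .
\]
Write the divisor of $U$ as $\sum k_iZ_i+Z'$ and put $\rho_i=g_i/k_i$. If we blow up $S$ further and replace $Z$ by its preimage, then $H_Z$ is pulled back. So $V$ and the numbers $\rho_i$ of the old components do not change.

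As usual one can think of the dual graph as an electrical network. The $\rho_i$ are then the potentials, and the total current is at most $z$:

\begin{lem}\label{lCurrent}
If $Z_i$ meets $Z_j$ then $|\rho_i-\rho_j|\le z/(k_ik_j)$. If $Z_i$ meets $Z'$ then $\rho_i\le z$.
\end{lem}

\begin{proof}
Let $b_i=Z'\cdot Z_i$. The equations $\sum_j g_jZ_j\cdot Z_i=-e_i$ and $\sum_jk_jZ_j\cdot Z_i=-b_i$ give
\[
\sum_{j\ne i}k_ik_j(Z_i\cdot Z_j)(\rho_i-\rho_j)+k_ib_i\rho_i=k_ie_i .
\]
Fix $i_0$ and sum over all $i$ with $\rho_i\ge\rho_{i_0}$. The terms with $\rho_j\ge\rho_{i_0}$ cancel in pairs. All remaining terms on the left are nonnegative, so each is at most $z$.
\end{proof}

For a birational morphism $\sigma\colon S\to S_1$ of models we write
\[
K_\sigma=K_S-\sigma^*K_{S_1}=\sum_E\bigl(A(E)-1\bigr)E .
\]
Thus $A(E)=1$ for curves that are not contracted by $\sigma$.

\begin{lem}\label{lTree}
If $E_1,\dots,E_m$ are distinct curves contracted by $\sigma$, and each meets the next, then
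\[
\sum_{i=1}^{m-1}\frac1{A(E_i)A(E_{i+1})}\le1 .
\]
\end{lem}

\begin{proof}
The curves over a point of $S_1$ form a tree. Give the edge between $E$ and $E'$ the length $1/(A(E)A(E'))$, and let $\dist(E)$ be the distance from the first exceptional curve. We show by induction on the blow-ups that $\dist(E)\le\frac12-\frac1{A(E)}$. The first curve has $A=2$. Blowing up a point that lies on only one exceptional curve, with value $A$, creates a curve with value $A+1$ at distance $\frac1A-\frac1{A+1}$ from it.

Blowing up the intersection of two curves with values $A,A'$ creates a curve with value $A+A'$. The old distances do not change, because
\[
\frac1{A(A+A')}+\frac1{A'(A+A')}=\frac1{AA'} .
\]
The new curve has distance at most $\frac12-\frac1A+\frac1{A(A+A')}\le\frac12-\frac1{A+A'}$.
\end{proof}

\begin{prop}\label{pPencil}
Let $L\ge1$ be an integer and suppose that $V>8z^5L^2$. Then there are a rational function $\tau$ of degree at most $z$ and a plane component $\Gamma$ of $Z$ along which $\tau$ has a pole, with the following property. For every holomorphic function $\psi$ near $Z$ there is a rational function $\psi_0$ with
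\[
d\psi_0\wedge d\tau=0\qquad\text{and}\qquad\ord_\Gamma(\psi-\psi_0)\ge L .
\]
\end{prop}

\begin{proof}
Put $\delta=(z^2+z)\,z\,(L^2+2)$. Then
\[
\sum\rho_ik_ie_i=V-1>z^2(\delta+z),
\]
so some plane component has $\rho_i>z(\delta+z)$. There are at most $z$ plane components. List their potentials in decreasing order and append $0$. Two consecutive entries then differ by more than $\delta+z$. Let $\sP$ be the set of plane components above this gap, and let $\rho$ be the least potential in $\sP$. By Lemma \ref{lCurrent}:
\begin{itemize}
\item[$(*)$] A component with $\rho_i\ge\rho-\delta$ does not meet $Z'$. If it is a plane component, it belongs to $\sP$.
\end{itemize}

Let $S_1$ be any model obtained by at most $z^2$ blow-ups. After blowing up $S$ we have a morphism $\sigma\colon S\to S_1$. Call a component of $Z$ {\sl visible} if it is not contracted by $\sigma$. There are at most $z^2+z$ visible components. Let $\Lambda$ be the set of components that can be joined to $\sP$ by a chain of components which all satisfy $A(Z_i)\le Lk_i$.

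Consider such a chain without repetitions, starting in $\sP$. At most $2(z^2+z)$ of its steps involve a visible component, and each of them changes the potential by at most $z$. The other steps form at most $z^2+z$ chains of contracted curves. By Lemmas \ref{lCurrent} and \ref{lTree} each of these changes the potential by at most $zL^2$. Hence $\rho_i\ge\rho-\delta$ on $\Lambda$, and $(*)$ applies to all members of $\Lambda$.

Now consider the effective divisor
\[
W=\sum_{Z_i\in\Lambda}\bigl(Lk_i-A(Z_i)+1\bigr)Z_i .
\]
A component $Z_j\notin\Lambda$ that meets $W$ has $A(Z_j)-1\ge Lk_j$, and $Z'$ does not meet $W$. So for every holomorphic function $\psi$ near $Z$, the quotient $\psi/U^L$ is a section of $\sO(K_\sigma+W)$ near $W$. By Serre duality
\[
H^1(S,\sO(K_\sigma))^*=H^1(S,\sigma^*K_{S_1})=H^1(S_1,K_{S_1})=0 .
\]
Therefore the restriction of this section to $W$ lifts to a global section $f_\psi$ of $\sO(K_\sigma+W)$. As a rational function on $S_1$, $f_\psi$ has poles only along the visible members of $\Lambda$, and $f_\psi-\psi/U^L$ has no pole along any of them.

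We use this construction twice. First take $S_1=\PP^2$ and $\psi=U^{L-1}$. We obtain a rational function $\tau$ with polar divisor $\sum_{\sP}k_iZ_i$ in $\PP^2$. In particular $\deg\tau\le z$.

Then let $S_1$ be the minimal resolution of the base points of $\tau$, which needs at most $z^2$ blow-ups. The new function $f_{U^{L-1}}$ has the same principal parts in $\PP^2$ as $\tau$, so it equals $\tau$ plus a constant. It follows that all visible members of $\Lambda$ lie in the fiber over $\infty$ of the morphism $\tau\colon S_1\to\PP^1$. Hence every $f_\psi$ is regular on all other fibers, and so it is constant on their components. Put $\psi_0=f_\psi/f_1$. Then $d\psi_0\wedge d\tau=0$, and along any $\Gamma\in\sP$ we have
\[
\psi_0=\frac{\psi+O(U^L)}{1+O(U^L)}=\psi+O(U^L).\qedhere
\]
\end{proof}

\section{Algebraic Integrating Factors}\label{sAlg}

In this section we assume that $X$ has an algebraic integrating factor $R$. The quotient of two such factors is an algebraic first integral and hence constant. Applying this to the conjugates of $R$, we see that $R^N$ is rational for some $N\ge1$. We take $N$ minimal. No bound on $N$ will be needed. The form $\omega=R\omega_0$ is closed, and every closed algebraic $1$-form that annihilates $X$ is a constant multiple of $\omega$.

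Let $S$ be the minimal Seidenberg reduction of $\sF$, see \cite[Chapter 1]{Brunella}. It is defined over $\RR$. At most two invariant branches pass through any point of $S$, and they are smooth and transversal. The divisor of $\omega$ on $S$ has coefficients in $\frac1N\ZZ$, and its support is invariant by Lemma \ref{lPoles}. We write it as
\[
Z_\omega-D,
\]
where $-D$ collects the terms with coefficient $\le-1$. Let $Z$ be the support of $Z_\omega$. Both $D$ and $Z$ are stable under complex conjugation, and numerically
\begin{equation}\label{eqDZ}
\sN=D-Z_\omega .
\end{equation}

Let $Y$ be the minimal resolution of the normalization of $S\setminus D$ in $\CC(x,y,R)$. The group $\ZZ/N$ acts on $Y$. The branch curve has normal crossings, so the singularities resolved here are cyclic quotients and the exceptional curves are rational. Near a point of $S\setminus D$ the form $\omega$ becomes holomorphic after extracting $N$-th roots of suitable coordinates. Hence it is holomorphic on $Y$.

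\begin{lem}\label{lZ}
\begin{enumerate}
\item Every limit cycle lies on $D$.
\item $Z$ and $D$ are disjoint.
\item $Z$ is negative definite, and its volume satisfies $H\cdot D\le(n+2)V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A periodic orbit that does not lie on $D$ is disjoint from $D$. Along it, the local primitives of $\omega$ that vanish on the orbit are unique up to $N$-th roots of unity. Their $N$-th powers glue to a holomorphic first integral, and Lemma \ref{lLoop} applies.

(2) At a common point choose coordinates with $D=\{p=0\}$ and $Z=\{q=0\}$ as sets, and substitute $p=r^N$, $q=s^N$. Then $\omega$ becomes a closed meromorphic form whose polar set is $r=0$, so $\omega=\lambda\,dr/r+df$ with $f$ meromorphic. It vanishes on the invariant curve $s=0$. Hence $\lambda=0$, and the first integral $f$ is infinite along $r=0$ and a finite constant along $s=0$. So all level curves of $f$ pass through the origin. This gives infinitely many invariant branches, a contradiction.

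(3) By (2) the preimage $\tilde Z\subset Y$ of $Z$ is compact. Its components are invariant or rational, so $\omega$ restricts to zero on each of them. Thus $\omega$ has a unique primitive $v$ near $\tilde Z$ that vanishes on $\tilde Z$. The power $v^N$ is a holomorphic first integral near $Z$. Write its divisor as $\sum m_iZ_i+Z''$.

The curve $Z''$ meets every connected component of $Z$, since otherwise the nearby levels of $v^N$ would give infinitely many compact invariant curves. So $\sum m_iZ_i$ has nonpositive intersection with all $Z_j$, and negative intersection with some $Z_j$ in each connected component. This implies that $Z$ is negative definite. Finally (2), \eqref{eqDZ} and \eqref{eqNormal} give
\[
H\cdot D=H_Z\cdot D=H_Z\cdot\sN\le(n+2)V.\qedhere
\]
\end{proof}

To apply Proposition \ref{pPencil} we need functions near $Z$ that vanish to low order. We find them with mixed Hodge theory \cite{Deligne}. Recall that $H^1$ of a smooth variety has only the Hodge types $(1,0)$, $(0,1)$ and $(1,1)$. Its subspace $F^1$ consists of the $1$-forms with logarithmic poles at infinity, and these are closed.

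Let $\sH\subset H^1(Y,\QQ)$ consist of the classes that restrict to zero on $\tilde Z$ and are annihilated by the $N$-th cyclotomic polynomial in a generator of $\ZZ/N$. This is a mixed Hodge substructure. Its complexification contains the class of $\omega$. This class is not zero, because there is no algebraic first integral.

Choose a basis of $F^1\sH$ consisting of eigenforms for $\ZZ/N$. If one of them is a multiple of $\omega$, omit it. Let $\sB$ be the resulting set. Each $\beta\in\sB$ has a character $\chi(\beta)\in(\ZZ/N)^*$. Let $\Sigma$ be the set of these characters, and let $\varphi$ be Euler's function.

\begin{lem}\label{lSigma}
$|\Sigma|\ge\varphi(N)/4$.
\end{lem}

\begin{proof}
Since $\sH$ is a nonzero vector space over the $N$-th cyclotomic field, all $\varphi(N)$ primitive characters occur in $\sH_\CC=F^1\sH+\overline{F^1\sH}$. So at least half of them occur in $F^1\sH$, and $|\Sigma|\ge\varphi(N)/2-1$. It remains to show that $\sB$ is not empty.

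Otherwise $F^1\sH=\CC\omega$. Then $\sH$ either has rank one and type $(1,1)$, or has rank two and weight one. In both cases the periods of $\omega$ form a discrete subgroup of $\CC$. Since $\omega$ is logarithmic, $\int\omega$ defines a nonconstant algebraic map from $Y$ to $\CC^*$ or to an elliptic curve. This gives an algebraic first integral, which is impossible.
\end{proof}

\begin{lem}\label{lSum}
Put $J=3840$. There is an integer $1\le j\le J$ such that the $j$-fold sumset $j\Sigma$ is a subgroup of $\ZZ/N$.
\end{lem}

\begin{proof}
By the Chinese Remainder Theorem, the number of solutions of $a_1+a_2=a_3+a_4$ in units modulo $N$ is
\[
\frac{\varphi(N)^4}N\prod_{p\mid N}\Bigl(1+\frac1{(p-1)^3}\Bigr)<\frac{3\varphi(N)^4}N .
\]
Lemma \ref{lSigma} and the Cauchy--Schwarz inequality therefore give $|\Sigma+\Sigma|\ge N/768$. Fix $a_0\in\Sigma$ and put $\Sigma'=\Sigma+\Sigma-2a_0$. The group $G$ generated by $\Sigma-a_0$ contains $\Sigma'$, so it has index $m\le768$.

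Suppose $i\Sigma'\ne G$. Then the stabilizer $G_0$ of $i\Sigma'$ is a proper subgroup of $G$, and $\Sigma'$ meets at least two of its cosets. Kneser's Theorem \cite[Theorem 5.5]{TaoVu} yields
\[
|i\Sigma'|\ge i|\Sigma'+G_0|-(i-1)|G_0|>i|\Sigma'|/2 ,
\]
and so $i<1536$. Hence $j(\Sigma-a_0)=G$ for all $j\ge3072$. If moreover $m$ divides $j$, then $ja_0\in G$ and $j\Sigma=G$.
\end{proof}

We fix such a $j$. Every $\beta\in\sB$ restricts to zero on the components of $\tilde Z$, because it is holomorphic and exact there. So it has a unique primitive $u_\beta$ near $\tilde Z$ that vanishes on $\tilde Z$. This primitive again has character $\chi(\beta)$.

\begin{defn}
We call $K_\beta=\beta(X)$ the {\sl cofactor} of $\beta$. A sequence in $\sB$, with repetitions allowed, is {\sl balanced} if its characters add up to zero.
\end{defn}

For a balanced sequence, $\prod u_\beta$ is a holomorphic function near $Z$ in $S$.

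\begin{lem}\label{lCofactor}
The divisor of $K_\beta$ in $\PP^2$ is an effective $\QQ$-divisor of degree $d-1$, and its support has degree at most $2Jn$. Moreover
\[
\sum_i e_i\ord_{Z_i}u_\beta\le n .
\]
\end{lem}

\begin{proof}
Since $\beta\notin\CC\omega$, the power $K_\beta^N$ is a nonzero rational section of $\sO(N(d-1))$. It has no poles, because $\beta$ has only logarithmic poles and these lie over invariant curves. Along a plane component $Z_i$ we have $K_\beta=X(u_\beta)$. As $Z_i$ is invariant, this gives $\ord_{Z_i}K_\beta\ge\ord_{Z_i}u_\beta$, and the inequality follows.

By Lemma \ref{lSum} we have $-j\chi(\beta)\in j\Sigma$. So $\beta$ occurs in a balanced sequence of length $2j$. The product of the corresponding cofactors is a form of degree $2j(d-1)$ that vanishes wherever $K_\beta$ does.
\end{proof}

\begin{prop}\label{pFlat}
Put $z=Jn$ and $L=14Jn$, and suppose that $V>8z^5L^2$. Then there is a rational function $\tau$ of degree at most $z$ such that $\Theta_\beta=K_\beta/X(\tau)$ is algebraic over $\CC(\tau)$ for all $\beta\in\sB$.
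\end{prop}

\begin{proof}
Let $U=\prod u_\beta$ for a balanced sequence of length $j$. By Lemma \ref{lCofactor} we can apply Proposition \ref{pPencil}, and we obtain $\tau$ and $\Gamma$. At a general point of $\Gamma$ choose coordinates $(s,r)$ with $\Gamma=\{s=0\}$ and $\tau=s^{-k}$. There $u_\beta$ is a unit times $s^\kappa$, where $0<\kappa\le n$ depends on $\beta$. So $h_\beta=\partial_r\log u_\beta$ is holomorphic.

Let $\psi=\prod u_\beta$ for a balanced sequence of length at most $3j$. Proposition \ref{pPencil} gives $\partial_r\psi=O(s^L)$, and we have $\ord_\Gamma\psi\le3Jn$. Hence
\begin{equation}\label{eqBalanced}
\sum h_\beta\equiv0\pmod{s^{11Jn}} .
\end{equation}
Consider the assignment
\[
\chi(\beta_1)+\dots+\chi(\beta_j)\longmapsto h_{\beta_1}+\dots+h_{\beta_j}\bmod s^{11Jn}
\]
on the group $j\Sigma$. By \eqref{eqBalanced} for length $2j$ it is well defined and odd. By \eqref{eqBalanced} for length $3j$ it is additive. A homomorphism from a finite group to a complex vector space is zero. Taking $\beta_1=\dots=\beta_j$, we find $h_\beta=O(s^{11Jn})$ for each $\beta$. In other words
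\[
u_\beta(s,r)=u_\beta(s,0)\bigl(1+O(s^{11Jn})\bigr).
\]

Let $T$ be the form attached to $\tau$ in Section \ref{sPrelim}. We have $1\le\ord_\Gamma X(s)\le\deg T\le3Jn$. Applying $X$ to the last equation and dividing by $X(\tau)=-ks^{-k-1}X(s)$, we see that $\Theta_\beta$ is a function of $s$ multiplied by $1+O(s^{8Jn})$. So the rational $2$-form
\[
\Omega=\frac{d\Theta_\beta}{\Theta_\beta}\wedge\frac{d\tau}\tau
\]
on $\PP^2$ vanishes along $\Gamma$ to order at least $8Jn-1$.

On the other hand the poles of $\Omega$ are simple, and they lie on $K_\beta=0$, on $T=0$ and on two fibers of $\tau$. By Lemma \ref{lCofactor} their total degree is at most $2Jn+3Jn+2Jn=7Jn$. Hence $\Omega=0$.
\end{proof}

\begin{thm}\label{tAlg}
Either $H\cdot D\le8(n+2)(Jn)^5(14Jn)^2$, or $X$ has an adapted function of degree at most $Jn$.
\end{thm}

\begin{proof}
Suppose that the inequality fails. By Lemma \ref{lZ} we can apply Proposition \ref{pFlat}. Let $t$ be primitive with $\tau\in\CC(t)$, so that $M=\deg t\le z$. For $\beta\in\sB$ the form $\beta-\Theta_\beta\,d\tau$ is closed and annihilates $X$. Therefore
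\begin{equation}\label{eqBeta}
\beta=c_\beta\,\omega+\Theta_\beta\,d\tau,\qquad c_\beta\in\CC .
\end{equation}

The nonzero form $\Theta_\beta\,d\tau$ is pulled back from a finite cover of the $t$-line. By \eqref{eqBeta} it restricts to zero on every curve lying over $Z$, also after further blow-ups. So all these curves are vertical. Hence the strict transform $F\subset S$ of a general fiber of $t$ is disjoint from $Z$. Since $F$ is nef, \eqref{eqDZ} and \eqref{eqNormal} give
\[
D\cdot F=\sN\cdot F\le(n+2)M .
\]
With Lemma \ref{lZ}(1) this proves condition (b) of Definition \ref{dAdapted}.

The conjugate curve $\bar F$ is also disjoint from $Z$, so $H_Z\cdot F=H_Z\cdot\bar F=M$. If $\CC(\bar t)\ne\CC(t)$, then $F\cdot\bar F\ge1$ and the Hodge Index Theorem gives
\[
2V\le H_Z^2\,(F+\bar F)^2\le4M^2 .
\]
This contradicts $V>8z^5L^2$. So we may take $t$ real.

It remains to prove (a). Fix $\Theta=\Theta_\beta$ for one $\beta$. Then $\Theta^N\in\CC(t)$, and $\CC(Y)=\CC(x,y,\Theta)$ because $\chi(\beta)$ is primitive. The field $\CC(t,\Theta)$ is algebraically closed in $\CC(Y)$. Let $\Phi$ be the normalization of a very general fiber of the corresponding rational map from $Y$ to a curve.

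Vertical invariant curves in $\PP^2$ lie on $T=0$. If $D$ has no horizontal component, then the polar divisor of $\omega$ is vertical, and $\omega|_\Phi$ is holomorphic on the compactification of $\Phi$. We claim that this does not happen. Indeed, then $\sN\cdot F=D\cdot F=0$. The effective divisor $D$ is orthogonal to $F$ and disjoint from $Z$, and by \eqref{eqBeta} either some $c_\beta\neq0$ or $F^1\sH$ is spanned, modulo $\omega$, by the forms $\Theta_\beta\,d\tau$. As $\omega|_\Phi$ is nonzero and holomorphic, its class is nonzero, so $F^1\sH$ does not restrict to zero on $\Phi$. Hence either $\omega\in F^1\sH$, or $\omega=c_\beta^{-1}(\beta-\Theta_\beta\,d\tau)$ for some $\beta$. In the first case $\omega$ is logarithmic, so $D$ is reduced and $H\cdot D\le\deg T$. In the second case let $\Gamma'$ be a plane component of $D$ with coefficient $\mu>1$. Then $\Theta_\beta\,d\tau$ has a pole of order $\mu$ along $\Gamma'$, while its value $K_\beta$ on $X$ has no pole. This forces $\ord_{\Gamma'}T\ge\mu$, and again $H\cdot D\le\deg T$. Since $\deg T\le3Jn$, both cases contradict our assumption.

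So $D$ has a horizontal component, and $\omega|_\Phi$ has a pole. Let $\sH'$ be the image of $\sH$ in $H^1(\Phi,\QQ)$. Morphisms of mixed Hodge structures are strict, so by \eqref{eqBeta} the space $F^1\sH'$ consists of multiples of $\omega|_\Phi$. If $\sH'=0$, then $\omega|_\Phi$ is the differential of a rational function. Otherwise $F^1\sH'=\CC\,\omega|_\Phi$. Then $\omega|_\Phi$ is logarithmic and has a residue $\lambda\ne0$, so $\sH'$ has rank one and type $(1,1)$. All periods of $\omega|_\Phi$ then lie in $2\pi i\lambda\QQ$, and $\omega|_\Phi$ is a rational multiple of $\lambda\,df/f$ for a rational function $f$. Here $\lambda$ can be chosen independently of $\Phi$, since residues of closed forms are constant.

A very general fiber is a base change of the geometric generic fiber over a countable field of definition. So the same conclusion holds on the generic fiber after a finite extension of $\CC(t,\Theta)$. Taking the trace or the norm, we find $w\in\CC(Y)$ such that $\omega-dw$ or $\omega-c\,dw/w$, with $c\in\CC^*$, equals $g\,dt$ for some $g\in\CC(Y)$. This form is closed, so $g\in\CC(t,\Theta)$. The function $w$ is not constant on $\Phi$. This proves (a).
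\end{proof}

\section{Transcendental Integrating Factors}\label{sTrans}

We now assume that $X$ has no algebraic integrating factor. A foliation with a form $\eta$ as in Theorem \ref{tSinger} is called {\sl transversely affine}.

\begin{thm}[Cousin--Pereira {\cite[Theorem A]{CP}}]\label{tCP}
A transversely affine foliation on $\PP^2$ is defined by a closed rational $1$-form on a generically finite cover, or it is the pull-back under a rational map of a transversely affine Riccati foliation on a surface.
\end{thm}

\begin{thm}\label{tTrans}
$X$ has an adapted function of degree at most $2n$.
\end{thm}

\begin{proof}
The second case of Theorem \ref{tCP} holds. The map is dominant, because there is no rational first integral. So $\sF$ is defined by a Riccati equation for $dw/dt$ with coefficients in $\CC(t)$, where $t,w\in\CC(x,y)$ are algebraically independent.

The transversely affine structure of the Riccati foliation is a meromorphic connection on its normal bundle. This bundle has degree $2$ on a general line $t=\mathrm{const}$, so the connection has a horizontal pole. As in Lemma \ref{lPoles} this pole is invariant, so it is an algebraic solution. Two different algebraic solutions $w_1,w_2$, which we may assume finite, would give the algebraic integrating factor $(w_1-w_2)/((w-w_1)(w-w_2))$. Hence there is exactly one, and it is rational. We move it to $w=\infty$. Then $\sF$ is defined by
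\[
\omega_1=dw-(aw+b)\,dt,\qquad a,b\in\CC(t),
\]
and this linear equation has no algebraic solution. We may also assume that $t$ is primitive, of degree $M$. The function $h=\exp\int a\,dt$ is transcendental, since $\omega_1/h$ is closed.

The form $\eta$ is unique, as the difference of two such forms would be a closed rational form defining $\sF$. Since $d\omega_1=a\,dt\wedge\omega_1$, it follows that $a(t)\,dt-\bar a(\bar t)\,d\bar t=df/f$ for a rational function $f$. If $t$ were not constant on a general fiber of $\bar t$, then restriction to this fiber would show that $h$ is algebraic. So we may take $t$ real, and condition (a) holds with $\Theta=1$.

Let $F$ be a general fiber on a model on which $t$ is a morphism. Along a horizontal curve on which $w$ is finite, $\omega_1$ restricts to a nonzero form, because there is no algebraic solution. Such a curve is not invariant and does not occur in the divisor of $\omega_1$. Along a horizontal pole of $w$ the form $\omega_1$ has a pole. So the horizontal invariant curves meet $F$ in at most $\sN\cdot F\le(n+2)M$ points. This is (b).

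It remains to bound $M$. Call a pole of $a\,dt$ on $\PP^1$ {\sl wild} if its order $p$ is at least $2$ or its residue is not rational. Since $h$ is transcendental and the residues add up to zero, the orders of the wild poles add up to at least $2$.

Let $\Gamma$ be a component of multiplicity $e$ of the fiber over a value $s$, say $s\ne\infty$. Suppose $\Gamma$ is not invariant. Restricting $w$ to two general leaves that cross $\Gamma$, we obtain two different solutions of $\omega_1=0$ that are meromorphic in $(t-s)^{1/e}$. Therefore:
\begin{itemize}
\item[$(**)$] If $\Gamma$ is not invariant, then all solutions, and also $h$, are meromorphic in $(t-s)^{1/e}$.
\end{itemize}
In particular all components of a wild fiber are invariant. Along such a component write $\omega_1$ as $\mu$ times a local generator of the conormal bundle. Then $aX(t)=X(\mu)/\mu+\Div X$ has no pole along $\Gamma$, which means $\ord_\Gamma T\ge pe$. So a wild fiber contributes at least $pM$ to $\deg T$.

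If the wild orders add up to at least $3$, or if there is a special value that is not wild, then $5M/2\le2M+n$ and we are done. Otherwise the wild orders add up to $2$, and by $(**)$ all solutions are meromorphic away from the wild poles. After a M\"obius transformation there are two cases.

In the first case the wild poles are $0$ and $\infty$, and $h=r(t)t^\lambda$ with $r$ rational and $\lambda\notin\QQ$. The monodromy around $0$ acts on the affine line of solutions with linear part $e^{2\pi i\lambda}\ne1$. Its fixed point is a single-valued solution of moderate growth, hence a rational solution.

In the second case there is one double pole at $\infty$, and $h=r(t)e^{ct}$ with $c\ne0$. For a solution $w$, the function $b/h=(w/h)'$ has no residues. Integration by parts shows that it has a primitive $r_1(t)e^{-ct}$ with $r_1$ rational. Then $rr_1$ is a rational solution. So both cases are impossible.
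\end{proof}

\section{Counting Limit Cycles}\label{sCount}

\begin{prop}\label{pAlgCycles}
If $X$ has an adapted function of degree $M$, then it has at most $30n(M+n)$ algebraic limit cycles.
\end{prop}

\begin{proof}
By \eqref{eqT} and Lemma \ref{lOvals}, at most $n(2M+n)$ limit cycles lie on vertical curves.

Let $O\subset\PP^1$ be a simply connected domain without special values. The fiber over any $s\in O$ has a reduced component that is not invariant. Since $\CC(x,y,\Theta)$ is unramified over this component, $\Theta$ is unramified at $s$. So $\Theta$, $a$ and $b$ have meromorphic branches on $O$. As in $(**)$, all solutions of $dw/dt=aw+b$ are meromorphic at $s$, and hence on $O$. If $w_1,w_2$ are two of them, then
\[
\frac{w-w_1(t)}{w_2(t)-w_1(t)}
\]
is a meromorphic first integral on $t^{-1}(O)$ that is nowhere locally constant.

Let $\gamma$ be a limit cycle on a horizontal invariant curve. Then $t$ defines a nonconstant continuous map $\gamma\to\PP^1(\RR)$. Suppose that its image is a proper arc without special values, and choose $O$ containing this arc. After small detours around the base points inside the complex leaf, $\gamma$ becomes a loop in $t^{-1}(O)$. This contradicts Lemma \ref{lLoop}. So $t(\gamma)$ is all of $\PP^1(\RR)$, or it contains a one-sided neighborhood of a special value.

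Given finitely many such limit cycles, choose a general real value close to each real special value on either side, and one further general real value. These are at most $9+4n/M$ values, and each of the cycles meets one of their fibers outside the base points. By (b) there are at most $(9M+4n)(n+2)$ such cycles. Adding the two bounds gives the claim.
\end{proof}

\begin{prop}\label{pOther}
If $X$ has $\nu$ algebraic limit cycles, then it has at most $n^2\bigl(\nu+(n+1)^2\bigr)$ other ones.
\end{prop}

\begin{proof}
Every limit cycle surrounds a singular point. Fix such a point, a ray starting there, and non-algebraic limit cycles $\gamma_1,\dots,\gamma_m$ that surround it, ordered from the inside. The ray meets $\gamma_1$, so it is not invariant, and $X$ is transversal to it at all but at most $n$ points. We show that the closed annulus $\mathcal A$ between $\gamma_i$ and $\gamma_{i+1}$ contains one of these points, a singular point or an algebraic limit cycle. This gives $m-1\le2n+n^2+\nu$, as required.

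Suppose that $\mathcal A$ contains none of these. By analyticity and the Poincar\'e--Bendixson Theorem, the union of the non-isolated periodic orbits in $\mathcal A$ is open and closed in $\mathcal A$. It does not contain $\gamma_i$, so it is empty. If $\mathcal A$ met an invariant algebraic curve, then the limit set of an orbit on this curve would be an algebraic periodic orbit in $\mathcal A$, hence an algebraic limit cycle. By Lemma \ref{lPoles} the real form $\eta$ therefore has no poles on $\mathcal A$.

On the universal cover of $\mathcal A$ let $v$ be a primitive of $\exp(-\int\eta)\,\omega_0$. A generator of the deck group changes $v$ by an affine map. This map fixes the constant values of $v$ over $\gamma_i$ and over $\gamma_{i+1}$. The two values are different, because $v$ is strictly monotone along a segment of the ray that joins the two cycles in $\mathcal A$. So the affine map is the identity, and $v$ is an analytic first integral near $\gamma_i$. This contradicts Lemma \ref{lLoop}.
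\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
We may assume that there is no rational first integral. If $X$ has an algebraic integrating factor, then all limit cycles lie on $D$ by Lemma \ref{lZ}. In the first case of Theorem \ref{tAlg}, Lemma \ref{lOvals} bounds their number by $8n(n+2)(Jn)^5(14Jn)^2$. In the second case Proposition \ref{pAlgCycles} bounds it by $30(J+1)n^2$.

If $X$ has no algebraic integrating factor, then it has at most $90n^2$ algebraic limit cycles by Theorem \ref{tTrans} and Proposition \ref{pAlgCycles}. By Proposition \ref{pOther} it has at most $200n^4$ limit cycles in total.
\end{proof}

\begin{example}\label{eLower}
Let $f=\prod_{i=1}^m(x-i)$, $g=\prod_{i=1}^m(y-i)$ and $q=f^2+g^2$. The form
\[
q\,dq+(q-\varepsilon)(f\,dg-g\,df)
\]
has degree at most $4m-1$ and the Darboux first integral $(q-\varepsilon)e^{\vartheta}$, where $\vartheta=\arg(f+\sqrt{-1}\,g)$. For small $\varepsilon>0$ the curve $q=\varepsilon$ has $m^2$ ovals, and $(f,g)$ maps each of them diffeomorphically onto a circle. Near an oval the equation reads $dq/d\vartheta=\varepsilon-q$, so the oval is a limit cycle. Hence $\lfloor(n+1)/4\rfloor^2$ limit cycles occur in degree $n$.
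\end{example}

Table \ref{tOverview} summarizes the cases. An improvement of the threshold in Proposition \ref{pPencil} would lower the exponent $9$ directly.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
type of system & algebraic cycles & other cycles\\
\hline
rational first integral & $0$ & $0$\\
algebraic integrating factor & $O(n^9)$ & $0$\\
other Liouvillian systems & $O(n^2)$ & $O(n^4)$\\
\hline
\end{tabular}
\medskip
\caption{Upper bounds for the number of limit cycles in degree $n$.}
\label{tOverview}
\end{table}

\begin{thebibliography}{99}

\bibitem{Bothmer} H.-C. von Bothmer, \emph{New solutions to the Poincar\'e center problem in degree 3}, arXiv:2409.01751.

\bibitem{Brunella} M. Brunella, \emph{Birational Geometry of Foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{CL} C. Christopher and J. Llibre, \emph{A family of quadratic polynomial differential systems with invariant algebraic curves of arbitrarily high degree without rational first integrals}, Proc. Amer. Math. Soc. 130 (2002), 2025--2030.

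\bibitem{Cofactor} \emph{Cofactor rank and algebraic limit cycles of planar polynomial vector fields}, arXiv:2612.19172.

\bibitem{CP} G. Cousin and J. V. Pereira, \emph{Transversely affine foliations on projective manifolds}, Math. Res. Lett. 21 (2014), 985--1014.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971), 5--57, and 44 (1974), 5--77.

\bibitem{GLV} H. Giacomini, J. Llibre and M. Viano, \emph{On the nonexistence, existence and uniqueness of limit cycles}, Nonlinearity 9 (1996), 501--516.

\bibitem{HLZ} B. Huang, K. Liu and L. Zhang, \emph{The Poincar\'e problem for rational first integrals}, arXiv:2612.32200.

\bibitem{Jouanolou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{Khovanskii} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monographs 88, Amer. Math. Soc., 1991.

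\bibitem{LRS} J. Llibre, R. Ram\'irez and N. Sadovskaia, \emph{On the 16th Hilbert problem for algebraic limit cycles}, J. Differential Equations 248 (2010), 1401--1409.

\bibitem{Neeman} A. Neeman, \emph{Ueda theory: theorems and problems}, Mem. Amer. Math. Soc. 81 (1989), no. 415.

\bibitem{OpenAI} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{Singer} M. F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. 333 (1992), 673--688.

\bibitem{Smale} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer 20 (1998), no. 2, 7--15.

\bibitem{TaoVu} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Zhang} X. Zhang, \emph{The 16th Hilbert problem on algebraic limit cycles}, J. Differential Equations 251 (2011), 1778--1789.

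\end{thebibliography}

\end{document}
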